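\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\qed}{\hfill$\square$}
\begin{document}

\title{Exact thermal density matrices for strongly repulsive SU($N$)
fermionic matter-waves in the large-$N$ limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strongly repulsive $N$-component fermions on a ring pierced by a
flux, at any temperature small compared with the spin exchange energy $J$.
We prove that for $N\to\infty$ each thermal $p$-particle density matrix
equals that of hard-core bosons times a product of Fourier transforms of a
Fermi--Dirac function. The result holds at every filling and flux, in any
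external potential, and for sizes ranging from one particle per component
to the thermodynamic limit. No spin chain has to be diagonalized. We obtain
in closed form the loss of spin coherence, which sets in at temperatures of
order $J/N^2$, and its effect on the momentum distribution, the Fermi gap
and the interference patterns of cold atoms.
\end{abstract}
\maketitle

\section{Introduction}

Strongly repulsive particles in one dimension hardly pass each other. Their
positions move on the scale of the hopping energy $t$, while their internal
states are exchanged on the much smaller scale $J\sim t^2/U$. A temperature
that is negligible for the charges can therefore change the coherence of the
gas completely. Alkaline-earth-like atoms realize such gases with a tunable
number $N$ of components~\cite{Pagano}. As $N$ grows, the ground-state energy
tends to that of spinless bosons~\cite{YangYou}, but the correlations at
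long distance remain different from the bosonic ones~\cite{Liang}.

At infinite repulsion the wavefunction separates into a Slater determinant
and a state of a Heisenberg chain~\cite{OS}. Osterloh, Polo, Chetcuti and
Amico~\cite{Source} used this to compute the ground-state one-particle
density matrix of an SU($N$) ring with flux, for up to 12 particles. The
charge part of such calculations can be reduced to
determinants~\cite{YangPu,Patu}. The spin part is explicit for a single
impurity~\cite{Impurity}, but for a balanced gas it has been evaluated by
exact diagonalization or with matrix product states~\cite{Source,YangPu,Patu}.
At nonzero temperature there are analytic results in two limits: the
Luttinger liquid, and the spin-incoherent liquid in which the spins are at
infinite temperature~\cite{Incoherent,CSZ,Liang}. The range between them has
been studied numerically~\cite{Feiguin,Patu}.

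Here we determine the spin part analytically for large $N$, at all
temperatures small compared with $J$ and for density matrices of every order.
To our knowledge, no closed form across the spin-coherence crossover was
previously available for this gas. The answer has the product form suggested
by slave-particle mean-field theories~\cite{Parton}. Their usual large-$N$
justification requires of order $N$ particles per site, whereas our chain has
one, so a different argument is needed. Our proof does not use the Bethe
ansatz or bosonization.

In Sec.~\ref{sec:model} we introduce the model and state the result.
Sections~\ref{sec:mom} and~\ref{sec:int} apply it to the momentum
distribution and to interference, and Sec.~\ref{sec:conc} concludes. The
proof is given in the Appendix.

\section{Model and Methods}\label{sec:model}

We place $n=mN$ fermions, with $m\ge1$ an integer, on a ring of $L>n$ sites:
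\begin{equation}\label{eq:H}
\mathcal H=-t\sum_{x,\alpha}\big(e^{-2\pi i\phi/L}c^\dagger_{x,\alpha}
c_{x+1,\alpha}+{\rm h.c.}\big)+\sum_{x,\alpha}V_x\,n_{x,\alpha}
+U\sum_x\sum_{\alpha<\beta}n_{x,\alpha}n_{x,\beta}.
\end{equation}
Here $\alpha=1,\dots,N$ is the colour, $\phi\in[0,1]$ is the flux, and $V$
is an arbitrary potential.

\paragraph{Spin-charge decoupling.}
We recall the strong-coupling reduction~\cite{OS,Flux,Source}. States without
double occupancy are spanned by
$c^\dagger_{x_1,\alpha_1}\cdots c^\dagger_{x_n,\alpha_n}|0\rangle$ with
$x_1<\dots<x_n$. On the colour sequence define
\begin{equation}
s_j=-P_{j,j+1},\qquad C=s_{n-1}\cdots s_1,\qquad H_s=\sum_{j=1}^n(1-s_j),
\end{equation}
where $P_{j,j+1}$ exchanges neighbours and $n+1\equiv1$. Hopping leaves the
sequence unchanged, except across the last bond, where it acts as $C^{\pm1}$.

We call the eigenspace $C=e^{2\pi i\vartheta}$, with
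$\vartheta\in\mathbb Z/n$, a \emph{sector}. In a sector the $U=\infty$
eigenstates are $\chi(x_1,\dots,x_n)\Phi(\alpha_1,\dots,\alpha_n)$. The factor
$\chi$ describes hard-core bosons at flux $\phi-\vartheta$, and for ordered
arguments it is a Slater determinant. For $V=0$ the lowest sector is the one
with $\vartheta$ nearest to $\phi$, and
\begin{equation}\label{eq:chi}
\chi=e^{2\pi i\vartheta\sum_jx_j/L}\chi_0 ,
\end{equation}
where $\chi_0>0$ is the boson ground state without flux.

Two neighbours in the sequence can share a site only if their colours are
antisymmetric. The second-order correction is therefore a combination of the
operators $1+s_j$. Within a sector all $s_j$ have the same matrix elements,
so the correction is $JH_s$ plus a constant, with $J\sim t^2/U$. We measure
the temperature $T$ in units of $J$. For $U\to\infty$ at fixed $T$, the Gibbs
state of~\eqref{eq:H} becomes
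\begin{equation}\label{eq:state}
|\chi\rangle\langle\chi|\otimes\rho_T,\qquad
\rho_T\propto e^{-H_s/T}\ \text{restricted to the sector }\vartheta .
\end{equation}
At a level crossing one gets a mixture of such states. Below, $\vartheta$ may
be any sector and $\chi$ any normalized Slater determinant.

\paragraph{The density matrices.}
The colour-summed $p$-particle density matrix is
\begin{equation}\label{eq:Gamma}
\Gamma_p(\mathbf y;\mathbf x)=\sum_{\alpha_1,\dots,\alpha_p}\langle
c^\dagger_{y_1,\alpha_1}\cdots c^\dagger_{y_p,\alpha_p}
c_{x_p,\alpha_p}\cdots c_{x_1,\alpha_1}\rangle
=\sum_{X}\chi^*(X\cup\mathbf y)\,\chi(X\cup\mathbf x)\,
\omega_p(\mathbf l;\mathbf j).
\end{equation}
The sum runs over the positions $X$ of the other $n-p$ particles. The integer
$j_i$ is the rank of $x_i$ in $X\cup\mathbf x$, and $l_i$ is the rank of
$y_i$ in $X\cup\mathbf y$. The spin factor is
\begin{equation}
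\omega_p(\mathbf l;\mathbf j)=\tr\big[\rho_T\,
\Pi(\mathbf l)^\dagger\Pi(\mathbf j)\big],
\end{equation}
where $\Pi(\mathbf j)$ is the product of operators $s_i$ that brings the spins
$j_1,\dots,j_p$ to the places $1,\dots,p$ and keeps the others in order. For
$p=1$, Eq.~\eqref{eq:Gamma} is the formula of Refs.~\cite{OS,Source}.

Replacing $\omega_p$ by $1$ gives the density matrix $\Gamma_p^B$ of
hard-core bosons in the state $\chi$. We write $\overline\Gamma_p$ for the same
quantity computed with $|\chi|$. For the state~\eqref{eq:chi} one has
$\overline\Gamma_p=|\Gamma^B_p|$. Finally, $\nu_x$ is the mean occupation of
site $x$, and $\cN(x)=\nu_1+\dots+\nu_x$.

\paragraph{The large-$N$ solution.}
We let $N\to\infty$ and $T\to0$, with no condition on their relative speed or
on $m$. The spin coherence length, counted in particles, will be of order
$\ell$, where
\begin{equation}
\ell=\min(N,T^{-1/2}),\qquad \eta_N=\ell/N,\qquad \tau_N=T\ell^2,\qquad
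\delta_N=\ell/n .
\end{equation}
The numbers $\eta_N,\tau_N,\delta_N$ and the sector $\vartheta_N$ lie in
$[0,1]$. Passing to a subsequence, we assume that they converge to
$\eta,\tau,\delta,\vartheta$. Mesoscopic rings with fixed $m$ and
$T=O(N^{-2})$ have $\delta>0$. The thermodynamic limit has $\delta=0$.

For $\delta>0$, let $\lambda$ be the measure with mass $\delta$ at each level
$\xi_q=2\pi\delta(q-\vartheta)$, $q\in\mathbb Z$. For $\delta=0$, let
$d\lambda=d\xi/2\pi$. For $\tau>0$ define
\begin{equation}\label{eq:g}
g(\xi)=\frac1{\eta+e^{(\xi^2-v\xi-\mu)/\tau}},\qquad
\int g\,d\lambda=1,\qquad\int\xi g\,d\lambda=0 .
\end{equation}
The two conditions are the stationarity conditions of a strictly convex,
coercive function of $(\mu,v)$, so they fix both numbers. For $\tau=0$ we have
$\eta=1$, and $g$ is a Fermi sea. If $\delta=0$, it is the indicator function
of $[-\pi,\pi]$. If $\delta=1/m$, then $g(\xi_q)$ is the length of
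$[q-\frac12,q+\frac12]\cap[\vartheta-\frac m2,\vartheta+\frac m2]$. In all
cases put
\begin{equation}
\Omega(\zeta)=\int e^{i\xi\zeta}g(\xi)\,d\lambda(\xi).
\end{equation}

\begin{theorem}\label{thm}
Fix $R>0$ and $p\ge1$, with $p=1$ if $\tau=0$. There are numbers
$\varepsilon_N\to0$, independent of $L$ and $\chi$, such that for large $N$
the state~\eqref{eq:state} satisfies
\begin{equation}\label{eq:main}
\left|\Gamma_p(\mathbf y;\mathbf x)-\Gamma_p^B(\mathbf y;\mathbf x)
\prod_{i=1}^p\Omega\Big(\frac{\cN(x_i)-\cN(y_i)}{\ell}\Big)\right|
\le\varepsilon_N\overline\Gamma_p(\mathbf y;\mathbf x)
+e^{-\ell^{1/3}}\prod_{i=1}^p\sqrt{\nu_{x_i}\nu_{y_i}}
\end{equation}
whenever $\cN(x_i),\cN(y_i)\le R\ell$ for all $i$.
\end{theorem}

Any site may be chosen as site 1. For $\delta>0$, the choice $R=2/\delta$
covers the whole ring. Apart from the exponentially small term, the error is
\emph{relative} to the bosonic correlation. This matters because that
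correlation itself decays as a power of the distance.

In~\eqref{eq:state} only the total particle number is fixed. If $m\to\infty$
or $\tau=0$, the theorem also holds with exactly $m$ particles of each colour
(Appendix~\ref{app:upper}). The ground states of Ref.~\cite{Source} are thus
included, for large $N$ and every flux, as the endpoint $\tau=0$.

\section{Momentum distribution}\label{sec:mom}

From now on $V=0$ and $\nu=n/L$. Let $\rho_B(r)\ge0$ be the one-particle
density matrix of $\chi_0$, which is a known determinant and decays as
$r^{-1/2}$~\cite{Lenard}. In the thermodynamic limit, Eq.~\eqref{eq:main}
reads
\begin{equation}\label{eq:bulk}
\langle c^\dagger_{0,\alpha}c_{r,\alpha}\rangle\simeq
\rho_B(r)\int_{-\infty}^{\infty}\frac{dk}{2\pi}\,
\frac{e^{ik\nu r}}{1+e^{(k^2-\mu_0)/T}},\qquad
\int_{-\infty}^{\infty}\frac{dk}{2\pi}\,
\frac{1}{1+e^{(k^2-\mu_0)/T}}=\frac1N .
\end{equation}
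With $j=\nu r$, the spin factor has the two limiting forms
\begin{equation}
\Omega\simeq\frac{N^2T}{2\pi}\,\frac{\sin(\pi j/N)}{\sinh(NTj/2)}
\quad(N^2T\ll1),\qquad\qquad
\Omega\simeq e^{-Tj^2/4}\quad(N^{-2}\ll T\ll1).
\end{equation}
The first agrees with the large-$N$ limit of the Luttinger liquid
expression~\cite{Liang} and fixes its amplitude. In the second, the
oscillations at $k_F=\pi\nu/N$ have disappeared, although $T$ is still far
below the exchange energy. In between, the tail of the integral
in~\eqref{eq:bulk} is governed by the pole at $k=\sqrt{\mu_0+i\pi T}$. Its
real part is the oscillation wave number and its imaginary part is the decay
rate, both per particle.

For a mesoscopic ring, $\delta>0$, put $w_q=\delta\,g(\xi_q)$. Then
$\sum_qw_q=1$ and $\sum_qq\,w_q=\vartheta$. The phase in~\eqref{eq:chi}
cancels the shift of the levels $\xi_q$, so that
\begin{equation}\label{eq:ring}
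\langle c^\dagger_{y,\alpha}c_{x,\alpha}\rangle\simeq
\frac{\rho_B(x-y)}N\sum_qw_q\,e^{2\pi iq(x-y)/L}.
\end{equation}
Let $n_B(q)$ be the boson occupation of the momentum $2\pi q/L$. Summing the
error in~\eqref{eq:main} over the ring gives, uniformly in $q$ and $L$,
\begin{equation}\label{eq:nk}
N\,n_\alpha(q)=\sum_{q'}w_{q'}\,n_B(q-q')+o\big(n_B(0)\big).
\end{equation}
Temperature and flux enter only through the Fermi--Dirac weights $w_q$.

\subsection{The Fermi gap at finite temperature}

For odd $m$ and $\phi=0$, Ref.~\cite{Source} defines the Fermi gap as
$\Delta=n_\alpha(q_F)-n_\alpha(q_F+1)$, with $q_F=(m-1)/2$. Since our errors
are uniform in $L$, we may take the dilute limit first. There, for large $n$,
$n_B(q)\simeq c_0\sqrt n\,b_q$ with $c_0\approx1.543$ and
$b_q=(\frac14)_{|q|}/(\frac34)_{|q|}$, a ratio of Pochhammer
symbols~\cite{Lenard}. Equation~\eqref{eq:nk} yields
\begin{equation}
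\lim_{N\to\infty}\sqrt N\,\Delta
=c_0\sqrt m\sum_qw_q\,\big(b_{q_F-q}-b_{q_F+1-q}\big).
\end{equation}
This proves the closing of the gap anticipated in Ref.~\cite{Source}, and it
gives the amplitude as a function of $N^2T$. For $N^2T\to0$ the sum
telescopes, and $\Delta\simeq c_0(1-b_m)/\sqrt{n}$.

\section{Interference dynamics in ultracold atoms}\label{sec:int}

Time-of-flight images and self-heterodyne interferograms are linear in the
correlation matrix~\cite{Source}. The term $q$ in Eq.~\eqref{eq:ring} is the
correlation matrix of hard-core bosons carrying $q$ quanta of circulation.
Each colour-summed pattern is therefore an incoherent sum of bosonic patterns
with weights $w_q$, up to the error in~\eqref{eq:main}. The mean circulation
equals $\vartheta$ at every temperature, while its spread grows with $N^2T$.

The case $p=2$ gives the exchange correlations. For $\tau>0$ and $x\ne y$,
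\begin{equation}
\sum_{\alpha,\beta}\langle c^\dagger_{x,\alpha}c^\dagger_{y,\beta}
c_{x,\beta}c_{y,\alpha}\rangle\simeq\langle n_xn_y\rangle\,
\big|\Omega\big(\nu(x-y)/\ell\big)\big|^2 ,
\end{equation}
where $n_x=\sum_\alpha n_{x,\alpha}$. Colour-resolved imaging and interference
thus measure the same function $\Omega$.

\section{Conclusions and Outlook}\label{sec:conc}

We have obtained the thermal density matrices of strongly repulsive SU($N$)
fermions on a ring for large $N$. On the scale of the coherence length, the
charges act as hard-core bosons and the colours as an ideal Fermi gas with
Fermi energy $\pi^2J/N^2$. This replaces the numerical treatment of the spin
chain by Eq.~\eqref{eq:g}, for every size, filling and flux.

The result is asymptotic. We take $U\to\infty$ first and do not estimate the
rate at which $\varepsilon_N$ vanishes, so numerical methods are still needed
for small $N$. We have not treated finite $U$, temperatures comparable with
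$J$, or strictly equal populations at fixed $m$ and $\tau>0$.

\begin{thebibliography}{99}
\bibitem{Pagano} G. Pagano \emph{et al.}, Nat. Phys. \textbf{10}, 198 (2014).
\bibitem{YangYou} C. N. Yang and Y.-Z. You, Chin. Phys. Lett. \textbf{28},
020503 (2011).
\bibitem{Liang} S. Liang, D. Zhang and W. Chen, arXiv:1811.10944.
\bibitem{OS} M. Ogata and H. Shiba, Phys. Rev. B \textbf{41}, 2326 (1990).
\bibitem{Source} A. Osterloh, J. Polo, W. J. Chetcuti and L. Amico, SciPost
Phys. \textbf{15}, 006 (2023), arXiv:2211.13553.
\bibitem{YangPu} L. Yang and H. Pu, arXiv:1701.05264.
\bibitem{Patu} O. I. P\^a\c{t}u, arXiv:2408.06060.
\bibitem{Impurity} W. J. Chetcuti, N. Goldman, P. Vignolo and A. Minguzzi,
arXiv:2608.05290.
\bibitem{Incoherent} V. V. Cheianov and M. B. Zvonarev, Phys. Rev. Lett.
\textbf{92}, 176401 (2004); G. A. Fiete, Rev. Mod. Phys. \textbf{79}, 801
(2007).
\bibitem{CSZ} V. V. Cheianov, H. Smith and M. B. Zvonarev, Phys. Rev. A
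\textbf{71}, 033610 (2005).
\bibitem{Feiguin} A. E. Feiguin and G. A. Fiete, arXiv:0910.3957.
\bibitem{Parton} I. Affleck and J. B. Marston, Phys. Rev. B \textbf{37}, 3774
(1988); S. Florens and A. Georges, Phys. Rev. B \textbf{70}, 035114 (2004).
\bibitem{Flux} N. Yu and M. Fowler, Phys. Rev. B \textbf{45}, 11795 (1992);
W. J. Chetcuti, T. Haug, L.-C. Kwek and L. Amico, SciPost Phys. \textbf{12},
033 (2022).
\bibitem{Lenard} A. Lenard, J. Math. Phys. \textbf{5}, 930 (1964);
B. M. McCoy, Phys. Rev. \textbf{173}, 531 (1968); P. J. Forrester,
N. E. Frankel, T. M. Garoni and N. S. Witte, Phys. Rev. A \textbf{67}, 043607
(2003).
\bibitem{OV} A. Okounkov and A. Vershik, Selecta Math. \textbf{2}, 581 (1996).
\bibitem{Gap} R. Bacher, J. Algebra \textbf{167}, 460 (1994); P. Caputo,
T. M. Liggett and T. Richthammer, J. Amer. Math. Soc. \textbf{23}, 831 (2010).
\bibitem{PM} A. Paramekanti and J. B. Marston, J. Phys.: Condens. Matter
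\textbf{19}, 125215 (2007).
\bibitem{Wagner} D. G. Wagner, Bull. Amer. Math. Soc. \textbf{48}, 53 (2011),
a survey of the theory of J. Borcea and P. Br\"and\'en.
\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, Ann. Math.
\textbf{182}, 327 (2015).
\bibitem{Gurvits} L. Gurvits, Electron. J. Combin. \textbf{15}, R66 (2008).
\bibitem{Sutherland} B. Sutherland, Phys. Rev. B \textbf{12}, 3795 (1975).
\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, Probab.
Surveys \textbf{3}, 206 (2006).
\end{thebibliography}

\section{Appendix}

We prove Theorem~\ref{thm}. We first embed the spin chain in a continuum Fermi
gas, which bounds its free energy from below. A trial state gives a matching
upper bound. The embedded Gibbs state is then close to an ideal gas in
relative entropy, and this determines its correlations.

We write $S$ for the von Neumann entropy, $h(f)=-f\ln f-(1-f)\ln(1-f)$, and
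\begin{equation}
h_\eta(g)=-g\ln g-\frac{1-\eta g}{\eta}\ln(1-\eta g),\qquad
\cF[g]=\int\big[\xi^2g-\tau h_\eta(g)\big]d\lambda .
\end{equation}
Expressions at $\eta=0$ are defined by continuity. For a spin state $\rho$ in
the sector $\vartheta_N$ we put
\begin{equation}
\epsilon=\langle1-s_1\rangle=\langle H_s\rangle/n,\qquad E=\ell^2\epsilon,
\qquad \cS=S(\rho)/n+\ln\eta_N .
\end{equation}
The Gibbs state $\rho_T$ minimizes $E-\tau_N\cS$ in the sector. The measure
$\lambda_N$ is defined like $\lambda$, with $\delta_N$ and $\vartheta_N$. For
continuous $F=O(\xi^{-2})$ one has $\int F\,d\lambda_N\to\int F\,d\lambda$.

\subsection{Strings of permutations}

A product $\pi$ of $d$ operators $s_j$ obeys
$\|(1-\pi)\rho^{1/2}\|_2\le d\sqrt{2\epsilon}$, by telescoping. The permutation
$\Pi(\mathbf j')^\dagger\Pi(\mathbf j)$ has at most $\sum_i|j_i-j_i'|+2p^2$
inversions. Hence
\begin{equation}\label{eq:lip}
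|\omega_p(\mathbf l;\mathbf j)-\omega_p(\mathbf l';\mathbf j')|\le
\sqrt{2\epsilon}\,\Big(4p^2+\sum_i\big(|j_i-j'_i|+|l_i-l'_i|\big)\Big).
\end{equation}
For $\omega(r)=\langle s_1\cdots s_r\rangle=\omega_1(l;l+r)$, telescoping gives
$1-\re\omega(r)\le\epsilon r^2$. We need to gain a factor of two.

\begin{lemma}\label{lem:string}
For $0\le r<n$,
$$1-\re\omega(r)\le\tfrac12\epsilon\,r\,(r+\sqrt r+2),\qquad
|\operatorname{Im}\omega(r)|\le\epsilon r^2 .$$
\end{lemma}

\emph{Proof.} Let $r\ge1$ and $\pi=s_1\cdots s_r$. Then
$1-\pi=\sum_{j\le r}s_1\cdots s_{j-1}(1-s_j)$. By Cauchy--Schwarz, the
expectation of the $j$th term differs from the real number $\epsilon$ by at
most $2(j-1)\epsilon$. This proves the second bound.

The $s_j$ generate a unitary representation of the symmetric group $S_{r+1}$.
Put $H_r=\sum_{j\le r}(1-s_j)$. It suffices to prove
$1-\re\langle\pi\rangle\le\frac12(r+\sqrt r+2)\langle H_r\rangle$ for a unit
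vector $\Phi$ in an irreducible component. Let its Young diagram have $a$
rows, and put $a_0=\lceil(r+1)/\lfloor\sqrt r\rfloor\rceil\le\sqrt r+3$.

Suppose $a\le a_0$. The vector $v_j=s_1\cdots s_{j-1}(1-s_j)\Phi$ lies in the
range of the projector $(1-t_j)/2$, where $t_j$ represents the transposition
$(1,j+1)$. The sum $\sum_jt_j$ is conjugate to a Jucys--Murphy element. Its
eigenvalues are contents of boxes of the diagram~\cite{OV}, so they are at
least $1-a$. Therefore
$$2(1-\re\langle\pi\rangle)=\Big\|\sum_jv_j\Big\|^2
\le\Big\|\sum_j\frac{1-t_j}2\Big\|\sum_j\|v_j\|^2
\le(r+a-1)\langle H_r\rangle .$$

Suppose $a>a_0$. Split the $r+1$ sites into $a_0$ intervals of length
$b\le\sqrt r$. By Young's rule, no nonzero vector is invariant under the
permutations within all these intervals. The operators $\sum(1-s_j)$ of the
intervals commute. On vectors orthogonal to its invariants, each is at least
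$2-2\cos(\pi/b)\ge4/r$~\cite{Gap}. Thus $H_r\ge4/r$, and
$1-\re\langle\pi\rangle\le2\le\frac r2\langle H_r\rangle$. \qed

\subsection{The spin chain as a continuum Fermi gas}

Given $\Phi$ in the sector, define an antisymmetric wavefunction of $n$
particles that equals a constant times $\Phi$ for $x_1<\dots<x_n<x_1+n$. Since
$C\Phi=e^{2\pi i\vartheta_N}\Phi$, it extends to a ring of length $n$ with
twist $e^{-2\pi i\vartheta_N}$, and it is translation invariant. With the
right constant this map is an isometry. The image $\tilde\rho$ of $\rho$ thus
has the same entropy as $\rho$.

As in Eq.~\eqref{eq:Gamma}, the colour-summed density matrices of $\tilde\rho$
are
\begin{equation}\label{eq:G}
G_p(\mathbf y;\mathbf x)=\frac{n!}{(n-p)!\,n^p}\;
\mathbb E\,\omega_p(\mathbf l;\mathbf j),
\end{equation}
where the other $n-p$ points are independent and uniform on $[0,n]$. The
kernel $G_1$ is diagonal in the momenta $k_q=2\pi(q-\vartheta_N)/n$. Its
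eigenvalues obey $0\le n_q\le N$ by the Pauli principle.

Let $\mathsf p_N$ be the probability measure with mass $n_q/n$ at $\ell k_q$.
Then $\mathsf p_N\le\lambda_N/\eta_N$. For $0\le\zeta\le1$, its characteristic
function is $\hat{\mathsf p}_N(\zeta)=\mathbb E\,\omega(B)$, with $B$ binomial
with parameters $n-1$ and $\ell\zeta/n$. We have $\mathbb EB\le\ell\zeta$ and
$\mathbb EB^2\le\ell^2\zeta^2+\ell\zeta$. Lemma~\ref{lem:string} gives
$1-\re\hat{\mathsf p}_N(\zeta)\le4E\zeta$, so
\begin{equation}\label{eq:tail}
\mathsf p_N(|\xi|>\Lambda)\le\Lambda\int_0^{2/\Lambda}
(1-\re\hat{\mathsf p}_N)\,d\zeta\le8E/\Lambda\qquad(\Lambda\ge2).
\end{equation}
Suppose that $E\to E_\infty<\infty$ and $\mathsf p_N\to\mathsf p$ weakly. The
same lemma gives $1-\re\hat{\mathsf p}(\zeta)\le E_\infty\zeta^2/2$ and
$|\operatorname{Im}\hat{\mathsf p}(\zeta)|\le E_\infty\zeta^2$. Letting
$\zeta\to0$,
\begin{equation}\label{eq:mom}
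\int\xi^2d\mathsf p\le E_\infty,\qquad\int\xi\,d\mathsf p=0 .
\end{equation}

Let $u$ be continuous, with $u(\xi)-2\ln(1+|\xi|)$ bounded. Let $\sigma_u$ be
the grand-canonical ideal-gas state with occupation
$\eta_N/(\eta_N+e^{u(\ell k_q)})$ per colour. Put
$P_\eta(u)=\eta^{-1}\ln(1+\eta e^{-u})$. The relative entropy satisfies
\begin{equation}\label{eq:D}
0\le\frac1nD(\tilde\rho\|\sigma_u)=\int u\,d\mathsf p_N
+\int P_{\eta_N}(u)\,d\lambda_N-\cS .
\end{equation}
Taking $u=2\ln(1+|\xi|)$ and using~\eqref{eq:tail} gives
\begin{equation}\label{eq:apriori}
\cS\le{\rm const}+2\ln(1+E).
\end{equation}

\subsection{Gutzwiller-projected thermal states}

Projected Fermi seas are standard trial states for SU($N$) chains~\cite{PM}.
We use their thermal version and control it with stable polynomials. A real
polynomial is \emph{stable} if it has no zero with all variables in the open
upper half-plane. We need three facts~\cite{Wagner,MSS,Gurvits}.
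\begin{itemize}
\item[(S1)] For matrices $A_j\ge0$, the polynomial $\det(1+\sum_jz_jA_j)^N$ is
stable. Differentiating a stable polynomial, or fixing a variable at a real
value, gives a stable polynomial or zero.
\item[(S2)] If $P$ is stable and $P(0)>0$, then
$\partial_i\partial_j\ln P(0)\le0$ for all $i,j$. This follows from
$\operatorname{Im}(\partial_iP/P)\le0$ on the upper half-planes.
\item[(S3)] If $P$ is stable with nonnegative coefficients, then
$\partial_1\cdots\partial_nP(0)\ge e^{-n}\inf_{z_j>0}P(z)/(z_1\cdots z_n)$.
This is Gurvits' inequality. In one variable it follows from
$P(z)\le P(0)e^{zP'(0)/P(0)}$, and (S1) allows one to iterate.
\end{itemize}

\begin{lemma}\label{lem:trial}
Let $Q$ consist of $M\le n$ consecutive integers. Let $k_q=2\pi(q-\vartheta)/n$
with $\vartheta$ real, and suppose $|k_q|\le\Theta$ on $Q$, where
$1/n\le\Theta\le1/4$. Let $0<\gamma_q\le(1-c)N$ with $c>0$ and
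$\sum_{q\in Q}\gamma_q=n$. The chain with $n$ sites and $N$ colours has a
state $\rho$, commuting with $C$, such that
\begin{align}
\langle H_s\rangle&\le\sum_q\gamma_qk_q^2+\frac{3n\Theta^2}{c^2N},
\label{eq:trE}\\
S(\rho)&\ge N\sum_qh(\gamma_q/N)-O\big(n\sqrt\Theta\,|\ln\Theta|\big).
\label{eq:trS}
\end{align}
In this state $C$ is distributed as $\exp(2\pi i\sum_qqN_q/n)$, where the
random integers $N_q$ have mean $\gamma_q$ and variance at most $N$.
\end{lemma}

\emph{Proof. a) Construction.} For fugacities $y_q>0$, define
$\psi_j\in\mathbb C^Q$ by $\psi_j(q)=\sqrt{y_q/n}\,e^{-2\pi iqj/n}$. Using
auxiliary fermions on $\mathbb C^Q\otimes\mathbb C^N$, put
$$\Xi|\alpha_1\dots\alpha_n\rangle=a^\dagger_{\alpha_1}(\psi_1)\cdots
a^\dagger_{\alpha_n}(\psi_n)|0\rangle,\qquad
\rho=\Xi^\dagger\Xi/Z,\qquad\sigma=\Xi\,\Xi^\dagger/Z,$$
with $Z=\tr\Xi\,\Xi^\dagger$. The two states have the same entropy. Let $N_q$
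count the auxiliary fermions in mode $q$. Shifting the $\psi_j$ gives
$\Xi C=e^{2\pi i\sum qN_q/n}\Xi$. Hence $\rho$ commutes with $C$, and $C$ has
the stated distribution.

For a set $I$ of sites, define $\Xi_I$ and $Z_I$ in the same way from the
vectors $\psi_j$, $j\in I$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:Z}
Z_I=\prod_{j\in I}\partial_{z_j}\,
\det\Big(1+\sum_jz_j\psi_j\psi_j^\dagger\Big)^N\Big|_{z=0}.
\end{equation}
This identity holds for any family of vectors.

The logarithm of the polynomial in~\eqref{eq:Z} is convex in the $\ln z_j$ and
invariant under cyclic shifts. In (S3) we may therefore take all $z_j=z$, where
the polynomial equals $\prod_q(1+zy_q)^N$. Using $\ln(1+x)\ge h(f)+f\ln x$, we
obtain
\begin{equation}\label{eq:cap}
\ln Z\ge-n+\sum_q\big[Nh(\gamma'_q/N)+\gamma'_q\ln y_q\big]
\end{equation}
for all $\gamma'_q\in[0,N]$ with sum $n$. Varying $\gamma'$ near $\gamma$ shows
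that $\ln Z-\sum_q\gamma_q\ln y_q$ is coercive in the $\ln y_q$, up to a common
shift. We choose $y$ at its minimum. Then $\langle N_q\rangle_\sigma=\gamma_q$.

\emph{b) Hole matrices.} Define $W_I$ by
$\langle u,W_Iu\rangle=\sum_\alpha\langle a_\alpha(u)a_\alpha^\dagger(u)\rangle_I$,
where $\langle\cdot\rangle_I$ refers to the state $\Xi_I\Xi_I^\dagger/Z_I$.
Adding a vector $u$ to the family multiplies $Z_I$ by $\langle u,W_Iu\rangle$.
By~\eqref{eq:Z} and (S2), $W_{I\cup\{j\}}\le W_I$. Moreover
$\tr W_I=MN-|I|$.

Let $W$, $W'$ and $W''$ correspond to all sites, to all but site 2, and to all
but sites 1 and 2. Translation invariance gives
$W=\operatorname{diag}(N-\gamma_q)$. Hence
\begin{equation}\label{eq:W}
cN\le W\le W'\le W''\le N,\qquad\|W'-W\|\le1 .
\end{equation}
Adding the $q$th basis vector twice and using (S2) gives
$\langle(N-N_q)(N-N_q-1)\rangle\le\langle N-N_q\rangle^2$. The variance of
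$N_q$ is therefore at most $N$.

\emph{c) Energy.} Write $\Xi[u,u']$ for $\Xi$ with $\psi_1,\psi_2$ replaced by
$u,u'$. Then $\Xi s_1=\Xi[\psi_2,\psi_1]$. Put
$d=\psi_2-e^{-2\pi i\vartheta/n}\psi_1$, so that
$d(q)=(1-e^{ik_q})\psi_2(q)$ and $\|d\|\le\Theta\|\psi_2\|$. We have
$$Z\langle1-s_1\rangle=\tfrac12\big\|\Xi[\psi_1,d]-\Xi[d,\psi_1]\big\|_2^2
=\big\|\Xi[\psi_1,d]\big\|_2^2-\re\tr\Xi[\psi_1,d]^\dagger\Xi[d,\psi_1].$$
With $A=\sum_\alpha a_\alpha(\psi_1)a^\dagger_\alpha(d)$, the operator in the
last term is
$$\sum_{\alpha,\beta}a_\beta(d)a_\alpha(\psi_1)a^\dagger_\alpha(d)
a^\dagger_\beta(\psi_1)=A^\dagger A-\|\psi_1\|^2\sum_\beta
a_\beta(d)a_\beta^\dagger(d).$$
Dropping $A^\dagger A\ge0$ gives
\begin{equation}\label{eq:bond}
\langle1-s_1\rangle\le\frac{\langle d,W'd\rangle}{\langle\psi_2,W'\psi_2\rangle}
+\frac{\|\psi_1\|^2\langle d,W''d\rangle}
{\langle\psi_1,W''\psi_1\rangle\langle\psi_2,W'\psi_2\rangle}.
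\end{equation}
By~\eqref{eq:W}, the second term is at most $\Theta^2/(c^2N)$.

For the first term, let $u=\operatorname{diag}(u_q)$ with
$u_q=|1-e^{ik_q}|^2\le k_q^2$. Differentiate $\ln Z$ along
$y_q\mapsto y_qe^{xu_q}$ at $x=0$. All sites contribute equally, so
$$\sum_qu_q\gamma_q=n\,\frac{\re\langle u\psi_2,W'\psi_2\rangle}
{\langle\psi_2,W'\psi_2\rangle}.$$
Since $W$ is diagonal, $\langle d,Wd\rangle=\langle u\psi_2,W\psi_2\rangle$.
Replacing $W$ by $W'$ changes each side by at most $\Theta^2\|\psi_2\|^2$. The
first term of~\eqref{eq:bond} is thus at most
$\sum_qu_q\gamma_q/n+2\Theta^2/(cN)$. This proves~\eqref{eq:trE}.

\emph{d) Entropy.} Let $\Xi_0$ be $\Xi$ with all $y_q=1$, and let
$Y=\prod_qy_q^{N_q}$. Then $\Xi=Y^{1/2}\Xi_0$, so $\sigma\le\|\Xi_0\|^2Y/Z$.
Operator monotonicity of the logarithm and~\eqref{eq:cap} give
\begin{equation}\label{eq:S0}
S(\sigma)\ge\ln Z-\sum_q\gamma_q\ln y_q-\ln\|\Xi_0\|^2
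\ge N\sum_qh(\gamma_q/N)-n-\ln\|\Xi_0\|^2 .
\end{equation}
Let $K$ be the projector in $\mathbb C^n$ onto the vectors $(e^{ik_qj})_j$,
$q\in Q$. Up to phases of the $\psi_j$, it is their Gram matrix at $y_q=1$.
Hence $\Xi_0^\dagger\Xi_0$ is the compression of $K^{\otimes n}$ to the fermion
states with one particle on each site. Suppose $K\le K'$, where $K'$ has
nonnegative entries. The compression of $K'^{\otimes n}$ is a sum of unitaries
with coefficients $\prod_jK'_{j,\pi(j)}$, so
$\|\Xi_0\|^2\le\operatorname{per}K'$.

Split the sites into intervals with lengths $b_i$ between
$b=\lceil\Theta^{-1/2}\rceil$ and $2b$. Let $K_0$ be the projector that
averages over each interval. A vector $f$ in the range of $K$ satisfies
$\sum_{j<n}|f_{j+1}-f_j|^2\le\Theta^2\|f\|^2$. The Poincar\'e inequality on
each interval gives $\|(1-K_0)K\|\le b\Theta\le1$. Thus
$\|Kf\|\le\|K_0f\|+b\Theta\|f\|$ for every $f$, and we may take
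$K'=K_0+3b\Theta$. Its permanent is
$$\operatorname{per}K'=\prod_i\frac{b_i!}{b_i^{b_i}}\sum_{a=0}^{b_i}
\frac{(3b\Theta b_i)^a}{a!}
\le\exp\Big[-n+3nb\Theta+\frac nb\,(1+\ln2b)\Big].$$
Inserting this in~\eqref{eq:S0} proves~\eqref{eq:trS}. \qed

\subsection{The free energy in a given sector}\label{app:upper}

\begin{proposition}\label{prop:upper}
The Gibbs states satisfy $\limsup(E-\tau_N\cS)\le\cF[g]$.
\end{proposition}

\emph{Proof. a) The profile.} Fix $\varepsilon>0$. Choose $\Lambda$, with
$\pm\Lambda$ not atoms of $\lambda$, and a continuous $\tilde g>0$ on
$[-\Lambda,\Lambda]$, extended by zero, such that
$$\eta\tilde g<1,\qquad\int\tilde g\,d\lambda=1,\qquad
\int\xi\tilde g\,d\lambda=0,\qquad\cF[\tilde g]\le\cF[g]+\varepsilon .$$
For $\tau>0$, truncate $g$ at a large $\Lambda$ and multiply it by an affine
function close to 1. For $\tau=0$, first replace $g$ by the
function~\eqref{eq:g} at a small positive temperature.

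We set aside $k=o(\ell)$ sites and $k$ colours, with $k\ge1$ chosen below.
Apply Lemma~\ref{lem:trial} with $n'=n-k$ sites, $N'=N-k$ colours, the shift
$\vartheta_N$, $Q=\{q:\ell|k_q|\le\Lambda\}$ and $\Theta=2\Lambda/\ell$. Take
$\gamma_q$ proportional to $\tilde g(\ell k_q)$, with sum $n'$. Then
$\gamma_q=\ell\,\tilde g(\ell k_q)(1+o(1))$, and the resulting state $\rho'$
obeys
\begin{equation}\label{eq:rhoprime}
\frac{\ell^2}{n}\langle H_s\rangle\le\int\xi^2\tilde g\,d\lambda+o(1),\qquad
\frac{S(\rho')}n+\ln\eta_N\ge\int h_\eta(\tilde g)\,d\lambda-o(1).
\end{equation}
Here we used $(k/n)|\ln\eta_N|\le(k/\ell)\,\eta_N|\ln\eta_N|\to0$.

\emph{b) Changing the sector.} Let $\Phi$ be a state of $a$ sites in a sector
$\theta$, and suppose it does not contain the colour $\alpha$. For any
$\theta^+\in\mathbb Z/(a+1)$, put $\kappa=2\pi(\theta^+-\theta)$ and
$$\Phi^+=\frac1{\sqrt{a+1}}\sum_{j=1}^{a+1}e^{i\kappa j}B_j\Phi,\qquad
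B_j\Phi=s_{j-1}\cdots s_1\big(|\alpha\rangle\otimes\Phi\big).$$
The terms are orthogonal, so the map is an isometry. We have $CB_1=B_{a+1}$,
$CB_j=B_{j-1}C$ for $j\ge2$, and $e^{i\kappa(a+1)}=e^{-2\pi i\theta}$. Hence
$\Phi^+$ lies in the sector $\theta^+$. The operator $s_1$ exchanges $B_1$ and
$B_2$, and $s_1B_j=B_js_1$ for $j\ge3$. Therefore
$$\langle H_s\rangle_{\Phi^+}=2-2\cos\kappa+(a-1)\langle1-s_1\rangle_\Phi
\le\kappa^2+\langle H_s\rangle_\Phi .$$

Decompose $\rho'$ into its sectors $\theta$, and let $\Delta_\theta\le\frac12$
be the distance of $\theta$ from $\vartheta_N$ modulo 1. Insert the $k$ unused
colours one at a time, moving to $\vartheta_N$ in steps of at most
$\Delta_\theta/k+1/n'$. The mixture of the resulting states lies in the sector
$\vartheta_N$. Its entropy is at least $S(\rho')-\ln n$. Its energy exceeds
that of $\rho'$ by at most $8\pi^2(d_N/k+k/n'^2)$, where $d_N>0$ is any upper
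bound on the mean of $\Delta_\theta^2$.

We can choose $d_N$ independent of $k$ with $\delta_Nd_N\to0$. If $\delta=0$,
take $d_N=\frac14$. If $\delta>0$, the set $Q$ is bounded. Then $\sum_qqN_q/n'$
has variance $O(1/N)$. Its mean does not depend on $k$, and it tends to
$\vartheta$ because $\int\xi\tilde g\,d\lambda=0$.

Now take $k=\lceil\ell\sqrt{\delta_Nd_N}\rceil$. The added energy is
$o(n/\ell^2)$, so~\eqref{eq:rhoprime} also holds for the new state. The Gibbs
variational principle and $\varepsilon\to0$ finish the proof. \qed

As a check, at $\tau=\delta=0$ the bound is $\epsilon\lesssim\pi^2/(3N^2)$.
This is the leading term of Sutherland's exact energy~\cite{Sutherland}.

The rest of the proof uses only that the state lies in the sector and obeys
Proposition~\ref{prop:upper}. In each SU($N$) multiplet of the chain, the
weight with equal populations has the largest multiplicity, and there are at
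most $[e(m+1)]^N$ weights. Restricting to equal populations therefore raises
the minimum of $E-\tau_N\cS$ by at most $\tau_N\ln[e(m+1)]/m$. This tends to
zero if $m\to\infty$ or $\tau=0$, as claimed after Theorem~\ref{thm}.

\subsection{Evaluating the spin correlation functions}

\begin{proposition}\label{prop:spin}
Fix $R$ and $p$, with $p=1$ if $\tau=0$. Uniformly over ranks not exceeding
$R\ell$,
$$\omega_p(\mathbf l;\mathbf j)-\prod_i\Omega\big((j_i-l_i)/\ell\big)\to0 .$$
\end{proposition}

\emph{Proof.} By Proposition~\ref{prop:upper} and~\eqref{eq:apriori}, $E$ is
bounded. By~\eqref{eq:tail}, every subsequence has a further one along which
$E\to E_\infty$ and $\mathsf p_N\to\mathsf p$. The limit
obeys~\eqref{eq:mom}.

For arguments up to $R\ell$, the random ranks in~\eqref{eq:G} differ from the
arguments by $O(\sqrt\ell)$ on average. Since $\sqrt\epsilon=O(1/\ell)$,
Eq.~\eqref{eq:lip} gives
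$\omega_p(\mathbf l;\mathbf j)=G_p(\mathbf l;\mathbf j)+o(1)$. It also shows
that $G_p$ changes by $O(\zeta)+o(1)$ when its arguments move by $\ell\zeta$.
It is therefore enough to prove that $G_p\to\prod_i\Omega$ in the rescaled
variables, when tested against products of smooth functions supported in
$(0,R')$, for any $R'$ with $R'\delta<1$.

\emph{a) The case $\tau=0$.} Here $E_\infty\le\int\xi^2g\,d\lambda$ and
$\mathsf p\le\lambda$. Let $\xi_\pm$ be the edges of the Fermi sea, so that
$g=1$ strictly between them and $g=0$ outside. The measure
$(\xi-\xi_-)(\xi-\xi_+)(d\mathsf p-g\,d\lambda)$ is nonnegative.
By~\eqref{eq:mom} its total mass is at most zero. Hence $\mathsf p=g\lambda$
away from $\xi_\pm$, and the normalization and the mean fix the masses at
$\xi_\pm$. Thus $\hat{\mathsf p}_N\to\Omega$ locally uniformly, which is the
claim for $G_1$.

\emph{b) Relative entropy for $\tau>0$.} Put $u_*=(\xi^2-v\xi-\mu)/\tau$ and
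$u_\Lambda=\min\{u_*,\,\Lambda+2\ln(1+|\xi|)\}$. From
$h_\eta(g)=u_*g+P_\eta(u_*)$ we get
$\cF[g]=\mu-\tau\int P_\eta(u_*)\,d\lambda$. Proposition~\ref{prop:upper} then
gives
$$\liminf\cS\ge\frac{E_\infty-\mu}{\tau}+\int P_\eta(u_*)\,d\lambda .$$
By~\eqref{eq:tail} and~\eqref{eq:mom},
$\int u_\Lambda\,d\mathsf p_N\to\int u_\Lambda\,d\mathsf p\le(E_\infty-\mu)/\tau$.
Insert both estimates in~\eqref{eq:D}, and write
$D=D(\tilde\rho\|\sigma_{u_\Lambda})$. The value $E_\infty$ cancels, so along
the whole sequence
\begin{equation}\label{eq:Dsmall}
\limsup_N\frac Dn\le\int\big[P_\eta(u_\Lambda)-P_\eta(u_*)\big]d\lambda
\ \longrightarrow\ 0\qquad(\Lambda\to\infty).
\end{equation}

\emph{c) Concentration.} Let $F$ be a normalized test function in $(0,R')$,
and put $f(x)=\ell^{-1/2}F(x/\ell)$. For large $N$ the ring holds
$M_0=\lfloor n/(R'\ell)\rfloor\ge n/(2R'\ell)$ disjoint translates $f_i$ of
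$f$. The operators $\hat N_i=\sum_\alpha a_\alpha^\dagger(f_i)a_\alpha(f_i)$ of
the continuum gas commute, and they all have the same distribution in
$\tilde\rho$. Their mean in $\sigma_{u_\Lambda}$ is $\ell A_N$, where
$A_N=\int|\hat F|^2(\eta_N+e^{u_\Lambda})^{-1}d\lambda_N$ and
$\hat F(\xi)=\int F(\zeta)e^{-i\xi\zeta}d\zeta$.

In the ideal gas, $\langle e^{\sum b_i\hat N_i}\rangle$ is the $N$th power of a
determinant. The bound $\det(1+X)\le e^{\tr X}$ shows that it is at most
$\exp[\ell A_N\sum_i(e^{b_i}-1)]$. Summing over $b_i=\pm b$, with $0<b\le1$,
gives
$$\Big\langle\exp\Big(b\sum_i|\hat N_i-\ell A_N|\Big)
\Big\rangle_{\sigma_{u_\Lambda}}\le2^{M_0}e^{M_0\ell A_Nb^2}.$$
The Gibbs variational principle and the Golden--Thompson inequality give
$\langle X\rangle_{\tilde\rho}\le D+\ln\langle e^X\rangle_{\sigma_{u_\Lambda}}$
for bounded Hermitian $X$. Therefore
$$\big\langle|\hat N_1/\ell-A_N|\big\rangle_{\tilde\rho}\le
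A_Nb+\frac1b\Big(\frac{2R'D}{n}+\frac{\ln2}{\ell}\Big).$$
Let $N\to\infty$, then $\Lambda\to\infty$, then $b\to0$. By~\eqref{eq:Dsmall},
$\hat N_1/\ell$ converges in mean to the constant $\int|\hat F|^2g\,d\lambda$.

\emph{d) Products.} Consider the bilinears
$O=\ell^{-1}\sum_\alpha a^\dagger_\alpha(f)a_\alpha(f')$ for two such test
functions. Each commutes with the number $\hat M$ of particles in
$(0,R'\ell)$, and is bounded in norm by $\hat M/\ell$ on its eigenspaces. In
$\tilde\rho$ the variable $\hat M$ is binomial with mean $R'\ell$, so all
moments of $\hat M/\ell$ are bounded.

The convergence in c) thus holds in mean square. By polarization,
$\|(O-\bar O)\tilde\rho^{1/2}\|_2\to0$, where
$$\bar O=\iint F(\zeta)F'(\zeta')^*\,\Omega(\zeta'-\zeta)\,d\zeta\,d\zeta' .$$
Cauchy--Schwarz then gives $\langle O_1\cdots O_p\rangle\to\prod_i\bar O_i$.
Normal ordering changes this expectation by $O(1/\ell)$, because each
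contraction costs a factor $1/\ell$ and all kernels~\eqref{eq:G} are bounded
by 1. The normal-ordered product is the tested kernel $G_p$. \qed

\subsection{The sum over the charge configurations}

The measure $|\chi|^2$ is a determinantal point process with a projection
kernel. By Hadamard's inequality, the sites $\mathbf x$ are all occupied with
probability at most $\prod_i\nu_{x_i}$. Given this event, the remaining set $X$
is again determinantal. Its kernel projects onto the combinations of occupied
orbitals that vanish at $\mathbf x$, a subspace of codimension $p$. The number
of points of $X$ in $[1,z]$ is therefore a sum of independent Bernoulli
variables~\cite{HKPV}, with mean between $\cN(z)-p$ and $\cN(z)$. The same
statements hold with $\mathbf y$ in place of $\mathbf x$.

Call $X$ atypical if this number differs from $\cN(z)$ by more than
$\ell^{3/4}$ for some $z$ among the $x_i$ and $y_i$. Since $\cN(z)\le R\ell$,
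Bernstein's inequality bounds the conditional probability of atypical $X$ by
$e^{-c\sqrt\ell}$ for large $\ell$, with $c>0$ depending only on $R$ and $p$.
By Cauchy--Schwarz,
$$\sum_{X\ \rm atypical}|\chi(X\cup\mathbf y)|\,|\chi(X\cup\mathbf x)|
\le e^{-c\sqrt\ell}\prod_i\sqrt{\nu_{x_i}\nu_{y_i}} .$$
As $|\omega_p|\le1$ and $|\Omega|\le1$, these configurations contribute at most
the last term of~\eqref{eq:main}.

For all other $X$ we have $j_i=\cN(x_i)+o(\ell)$ and $l_i=\cN(y_i)+o(\ell)$.
Proposition~\ref{prop:spin}, with $R+1$ in place of $R$, and the uniform
continuity of $\Omega$ give
$$\Big|\omega_p(\mathbf l;\mathbf j)-\prod_i\Omega\Big(
\frac{\cN(x_i)-\cN(y_i)}\ell\Big)\Big|\le\varepsilon_N ,$$
with $\varepsilon_N\to0$ independent of $L$ and $\chi$. Inserting this in
Eq.~\eqref{eq:Gamma} proves Theorem~\ref{thm}. \qed

\end{document}
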